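\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bd}{\mathbf d}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\qin}{q_{\rm in}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title[Moisture dynamics with arbitrary diffusivities]{Global well-posedness and vanishing diffusion for passively transported moisture dynamics with arbitrary diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

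\begin{abstract}
We consider the warm cloud model for temperature, water vapor, cloud water and rain water that Hittmeir, Klein, Li and Titi proved to be globally well-posed when all eight diffusivities are positive. We prove global existence and uniqueness when any or all of the diffusivities vanish, for every evaporation exponent $\beta\in(0,1]$, merely bounded initial data, and Sobolev velocity fields with no Prodi--Serrin condition. If heat diffuses only vertically, a one-sided bound on the vertical velocity is assumed, and we show that it cannot be omitted.

We then determine the vanishing diffusion limit of the original problem for Lipschitz velocity fields. The Neumann condition at the top of the domain turns into an inflow condition, whose datum solves a separate moisture system on the top boundary. Convergence holds for all initial data with a trace on that boundary, and can fail without one. For $BV$ data that are Lipschitz near the top, the error is of the order of the square root of the largest diffusivity, which is optimal.
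\end{abstract}
\maketitle

\section{Introduction}
A cloud is fed by condensation and drained by rain, and it exchanges latent heat with the air that carries it. Bulk microphysics closures of the type introduced by Kessler \cite{Ke}, see also \cite{GS}, describe these processes by a few balance laws. Klein and Majda \cite{KM} built their multiscale theory of deep convection on such a closure. The diffusion terms in the balance laws represent turbulent mixing. They are small and anisotropic, and an asymptotic analysis may remove some or all of them. One would therefore like a theory that does not depend on their presence.

Hittmeir, Klein, Li and Titi \cite{HKLT1} proved that the model has a unique global bounded strong solution. They assumed positive diffusivities, initial data in $L^\infty\cap H^1$, and a given velocity in $L^\infty_tL^2_x\cap L^2_tH^1_x$ satisfying a Prodi--Serrin condition. They later coupled the model to the primitive equations \cite{HKLT2} and refined its thermodynamics \cite{HKLT3}, again with full diffusion. Couplings to compressible flows are studied in \cite{DKLT,MZ}. In \cite{HKLT1} partial diffusion was left for future work, and a result without diffusion was announced for $\beta=1$ and more regular data. We are not aware of a published version of either. Results without moisture diffusion are known for other models, namely tropical climate models with one moisture quantity \cite{LT,CDS} and a droplet model in the Lipschitz class \cite{AS}.

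Here we allow each diffusivity to be any nonnegative number, and we study the limit in which they vanish. The main obstacle is the evaporation rate, which is not Lipschitz in the rain water if $\beta<1$. In \cite{HKLT1} it is removed by passing to sums of unknowns. The equations for these sums contain derivatives of the rain water, which have to be absorbed by diffusion. We use the monotonicity of evaporation, which was already essential in \cite{HKLT1}, in $L^1$ instead. There the dissipation in the rain equation directly controls the non-Lipschitz terms in the other equations.

A second obstacle is that the top boundary, which we call the lid, is an inflow boundary for rain. The Neumann condition imposed there is not stable in $L^1$ as the diffusion vanishes. For smooth hyperbolic-parabolic systems, Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} showed by boundary layer expansions that Neumann conditions leave a reduced boundary condition in the limit. Such expansions need smoothness that we do not have. We use time-dependent invariant rectangles, in the spirit of \cite{CCS}, and combine them over dyadic scales to reach the optimal rate. We also use the renormalization method of DiPerna and Lions \cite{DL} (see \cite{LL} for degenerate diffusion and \cite{Bo} for inflow boundaries), the iteration of Alikakos \cite{A}, and the doubling of variables of Kruzhkov and Kuznetsov \cite{Kr,Ku}.

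The rest of the introduction recalls the model, and section \ref{sec.main} states the results. Sections \ref{sec.apr} and \ref{sec.uni} prove well-posedness. Sections \ref{sec.flux} and \ref{sec.neu} treat vanishing diffusion, and section \ref{sec.opt} contains the counterexamples. The linear theory used throughout is developed independently in the technical section \ref{sec.lin}.

\subsection{Moisture model in pressure coordinates}
We write $x=(x',p)$, where $x'\in\mathbb R^2$ and $p$ is the pressure. The velocity $\bu=(\bv_h,\omega)$ is given. The unknown
\[U=(U_T,U_v,U_c,U_r)=(T,q_v,q_c,q_r)\]
consists of the temperature and the mixing ratios of vapor, cloud water and rain water. With $D_t=\pa_t+\bu\cdot\nabla$, the equations are
\begin{equation}\label{sys}
\begin{aligned}
D_tT-\kappa\omega T/p&=\mathcal D_TT+F_T,& F_T&=(L/c_p)(S_{cd}-S_{ev}),\\
D_tq_v&=\mathcal D_vq_v+F_v,& F_v&=S_{ev}-S_{cd},\\
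D_tq_c&=\mathcal D_cq_c+F_c,& F_c&=S_{cd}-S_{ac}-S_{cr},\\
D_tq_r+\pa_p(aq_r)&=\mathcal D_rq_r+F_r,& F_r&=S_{ac}+S_{cr}-S_{ev}.
\end{aligned}
\end{equation}
Here $\kappa=R/c_p$ and
\[\mathcal D_j=\mu_j\Delta_h+\nu_j\pa_p(w\,\pa_p),\qquad w(p)=\Big(\frac{gp}{R\bar T}\Big)^2,\qquad a(p)=\frac{Vp}{\bar T}.\]
The background profile $\bar T(p)$ is smooth and positive, and $R,c_p,L,g,V$ are positive constants. We collect the diffusivities in $\bd=(\mu_j,\nu_j)_j\in[0,\infty)^8$ and write $|\bd|$ for the largest one.

\subsection{The source terms}
As in \cite{HKLT1}, we take
\begin{align*}
S_{ev}&=E(p,U)\,e(q_r),& E(p,U)&=C_{ev}T(q_{vs}-q_v)^+,\qquad e(s)=(s^+)^\beta,\\
S_{cr}&=C_{cr}q_cq_r,& S_{cd}&=C_{cd}(q_v-q_{vs})q_c+C_{cn}(q_v-q_{vs})^+,\\
S_{ac}&=C_{ac}(q_c-q_{ac}^*)^+,
\end{align*}
with nonnegative constants and $\beta\in(0,1]$. The saturation mixing ratio $q_{vs}(p,T)$ is measurable, takes values in $[0,q_{vs}^*]$, vanishes at $T=0$, and is Lipschitz in $T$ uniformly in $p$.

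\section{Formulation of the problem and main results}\label{sec.main}
Let $\M=\M'\times(p_1,p_0)$, where $\M'\subset\mathbb R^2$ is a smooth bounded domain and $0<p_1<p_0$. The boundary consists of the bottom $\Gamma_0=\{p=p_0\}$, the lid $\Gamma_1=\{p=p_1\}$ and the lateral part $\Gamma_\ell$. We fix an arbitrary $\T<\infty$ and put
\[Q=(0,\T)\times\M,\quad y=p-p_1,\quad H=p_0-p_1,\quad \|\cdot\|=\|\cdot\|_{L^2(\M)},\quad\|U\|_*=\sup_{t\le\T}\|U(t)\|_{L^1(\M)}.\]
Throughout we assume
\begin{equation}\label{vel}
\bu\in L^2(Q)\cap L^1(0,\T;W^{1,1}(\M)),\qquad \dv\bu=0,\qquad \bu\cdot n=0\ \text{ on }\pa\M.
\end{equation}
In some statements we also require
\begin{equation}\label{om}
\omega^+\in L^1(0,\T;L^\infty(\M)).
\end{equation}
The boundary conditions of \cite{HKLT1} are imposed wherever the corresponding diffusion is present:
\begin{equation}\label{bc}
\begin{aligned}
\Gamma_\ell:&\quad\pa_nU_j=\alpha_{\ell j}(U_{b\ell j}-U_j)&&\text{if }\mu_j>0,\\
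\Gamma_0:&\quad\pa_pU_j=\alpha_{0j}(U_{b0j}-U_j)&&\text{if }\nu_j>0,\\
\Gamma_1:&\quad\pa_pU_j=0&&\text{if }\nu_j>0,\ j\ne r.
\end{aligned}
\end{equation}
For the rain on $\Gamma_1$ we impose one of
\begin{gather}
\pa_pq_r=0\qquad(\text{only if }\nu_r>0),\tag{N}\label{N}\\
aq_r-\nu_rw\,\pa_pq_r=a\,\qin.\tag{F}\label{F}
\end{gather}
Condition \eqref{N} is the one in \cite{HKLT1}. Condition \eqref{F} prescribes the rain flux, and for $\nu_r=0$ it is the inflow condition $q_r=\qin$. All boundary data are bounded, measurable and nonnegative.

Each equation in \eqref{sys} has the form
\begin{equation}\label{lin}
\pa_tq+\dv(q\tilde\bu-A\nabla q)=cq+f,\qquad (q\tilde\bu-A\nabla q)\cdot n=\gamma q-h\ \text{ on }\pa\M,
\end{equation}
with $\tilde\bu=\bu+b(p)\mathbf e_p$ and $A=\operatorname{diag}(\mu,\mu,\nu w)$. Indeed, take $f=F_j$, $b=a$ for $j=r$, $c=\kappa\omega/p$ for $j=T$, and
\begin{equation}\label{dict}
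\begin{aligned}
\Gamma_\ell:&\quad\gamma=\mu_j\alpha_{\ell j},\quad h=\gamma U_{b\ell j},\\
\Gamma_0\ (\nu_j>0):&\quad\gamma=b+\nu_jw\alpha_{0j},\quad h=\nu_jw\alpha_{0j}U_{b0j},\\
\Gamma_1\ (j=r):&\quad(\gamma,h)=(-a,0)\text{ under \eqref{N}},\quad(\gamma,h)=(0,a\qin)\text{ under \eqref{F}}.
\end{aligned}
\end{equation}
All coefficients not listed are zero. We call $\nu=0$, $b>0$ the \emph{outflow case}. No condition is then imposed on $\Gamma_0$.

\begin{df}\label{def}
A solution of \eqref{lin} is a function $q\in L^\infty(Q)$, weakly continuous in time, with $A\nabla q\in L^2(Q)$, such that
\[\Big[\int_\M q\phi\Big]_0^t=\int_0^t\!\!\int_\M\big(q\pa_t\phi+(q\tilde\bu-A\nabla q)\cdot\nabla\phi+(cq+f)\phi\big)+\int_0^t\!\!\int_{\pa\M}(h-\gamma q)\phi\]
for all $t$ and all Lipschitz $\phi$. In the outflow case $\phi$ is required to vanish near $\Gamma_0$. A solution of \eqref{sys} is a nonnegative $U$ whose components are solutions in this sense.
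\end{df}

\begin{thm}\label{thm1}
Let $\beta\in(0,1]$ and $\bd\in[0,\infty)^8$, let $\bu$ satisfy \eqref{vel}, and let $U_0\in L^\infty(\M)^4$ be nonnegative. If $\mu_T=0<\nu_T$, assume also \eqref{om}. Then \eqref{sys}, \eqref{bc}, with \eqref{N} or \eqref{F}, has a unique solution with $U(0)=U_0$. It belongs to $C([0,\T];L^1(\M))$ and depends H\"older continuously in $L^1$ on $U_0$, within bounded subsets of $L^\infty$.

Under \eqref{om}, $\|U\|_{L^\infty(Q)}$ is bounded independently of $\bd$. Under \eqref{om} and \eqref{F}, solutions with data $(U_0,\qin)$ and $(\tilde U_0,\tilde q_{\rm in})$ satisfy
\begin{equation}\label{lip}
\|U-\tilde U\|_*\le C\big(\|U_0-\tilde U_0\|_{L^1(\M)}+\|\qin-\tilde q_{\rm in}\|_{L^1((0,\T)\times\M')}\big),
\end{equation}
where $C$ depends on the $L^\infty$ norms of the data, but not on $\bd$.
\end{thm}

The hypotheses of \cite[Theorem 2.1]{HKLT1} are a special case. When they hold, uniqueness shows that our solution is the strong solution found there. We write $U^{\bd}$ for the solution with diffusivities $\bd$. For the limit $\bd\to0$ we will use the assumption
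\begin{equation}\label{reg}
\bu\in L^\infty(0,\T;W^{1,\infty}(\M)),\qquad q_{vs}\text{ is Lipschitz in }(p,T).
\end{equation}

\begin{thm}\label{thm2}
Assume \eqref{om} and impose \eqref{F}.

(i) The map $\bd\mapsto U^{\bd}$ is continuous from $[0,\infty)^8$ to $C([0,\T];L^1(\M))$.

(ii) If \eqref{reg} holds, $U_0\in BV(\M)$ and $\qin$ is Lipschitz, then $\|U^{\bd}-U^0\|_*\le C|\bd|^{1/2}$ for $|\bd|\le1$.
\end{thm}

We say that $U_0$ has the \emph{trace} $U_0^\flat(x')$ on the lid if
\begin{equation}\label{trace}
\lim_{\delta\to0}\frac1\delta\int_{\{y<\delta\}}|U_0-U_0^\flat|\,dx=0.
\end{equation}
Data in $H^1$ or $BV$ have a trace. With $\bv^\flat=\bv_h|_{\Gamma_1}$, consider the \emph{lid system}
\begin{equation}\label{lid}
(\pa_t+\bv^\flat\cdot\nabla_h)U^\flat=F(p_1,U^\flat)-\big(0,0,0,a'(p_1)q_r^\flat\big)\ \text{ in }\M',\qquad U^\flat(0)=U_0^\flat.
\end{equation}
Under \eqref{reg} it is solved uniquely along characteristics, see section \ref{sec.neu}.

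\begin{thm}\label{thm3}
Assume \eqref{reg}, and let $U^{\bd}$, $\bd\in(0,\infty)^8$, be the solutions under \eqref{N}. Suppose that $U_0$ has a trace on the lid. Let $U^0$ be the solution without diffusion whose inflow datum is $\qin=q_r^\flat$.

(i) $\|U^{\bd}-U^0\|_*\to0$ as $\bd\to0$, with no restriction on the ratios of the diffusivities.

(ii) If $U_0\in BV(\M)$ is Lipschitz near $\Gamma_1$, then $\|U^{\bd}-U^0\|_*\le C|\bd|^{1/2}$ for $|\bd|\le1$.
\end{thm}

\begin{rem}
Section \ref{sec.opt} shows that \eqref{om} cannot be omitted from Theorem \ref{thm1}, that the trace cannot be omitted from Theorem \ref{thm3}, and that the exponent $1/2$ is optimal. We do not know whether Theorem \ref{thm3}(i) extends to all velocities satisfying \eqref{vel} and \eqref{om}.
\end{rem}

\section{Approximate solutions and a priori estimates}\label{sec.apr}
If \eqref{om} holds, we work with $T$. Otherwise we use the potential temperature $\theta=T/\pi$, where $\pi=(p/p_0)^\kappa$, and write $U_T$ for $\theta$ in this and the next section. Insert $\phi/\pi$ in Definition \ref{def} and integrate the term containing $\phi\,\pa_p\theta$ by parts. This shows that $\theta$ solves \eqref{lin} with
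\[b=-\frac{2\nu_T\kappa w}{p},\qquad c=\frac{\nu_T\kappa^2w}{p^2}-\nu_T\kappa\Big(\frac wp\Big)',\]
and with $(f,h,\gamma)$ replaced by $(f/\pi,\,h/\pi,\,\gamma-\nu_T\kappa wn_p/p)$. The computation is reversible.

When \eqref{om} fails, either $\nu_T=0$ or $\mu_T,\nu_T>0$. In the latter case the $\theta$-equation satisfies hypothesis (b) of Lemma \ref{lem.ex}. In all other cases, and for the three moisture equations, hypothesis (a) holds.

For $U,\tilde U\in[0,M]^4$ we have
\begin{equation}\label{struct}
F_j(p,U)-F_j(p,\tilde U)=\sigma_jE(p,\tilde U)\big(e(U_r)-e(\tilde U_r)\big)+R_j,\qquad|R_j|\le C_M|U-\tilde U|,
\end{equation}
because $E,S_{cd},S_{ac},S_{cr}$ are Lipschitz and $e$ is bounded on this set. Here $\sigma_r=-1$, $\sigma_v=1$, $\sigma_c=0$ and $\sigma_T=-L/c_p$, the last divided by $\pi$ if $\theta$ is used. We put $\sigma=1+\sup|\sigma_T|$. Let $\Pi$ be the componentwise projection onto $[0,M]^4$. Let $F^k$ be $F$ with $e$ replaced by the Lipschitz function $\min(e(s),ks^+)$.

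\begin{prop}\label{prop.apr}
There is $M$ such that, for every $k$, the system with sources $F^k(\Pi U)$ has a solution $U^k$ with values in $[0,M]^4$. Under \eqref{om}, $M$ does not depend on $\bd$.
\end{prop}
\begin{proof}
Let $M\ge q_{vs}^*$. Map $U\in L^2(Q)^4$ to the solution of the four linear problems with the bounded sources $F^k_j(\Pi U)$, given by Lemma \ref{lem.ex}. By Lemma \ref{lem.comp}(i), this map is a contraction for the norm $(\int_0^\T e^{-Kt}\|U\|^2dt)^{1/2}$ if $K$ is large. We bound its fixed point by Lemma \ref{lem.comp}(ii), using \eqref{const} for spatially constant barriers.

(i) \emph{Nonnegativity.} Since $q_{vs}(p,0)=0$, we have $F^k_j\ge0$ at nonnegative states with $U_j=0$. Hence $F^k_j(\Pi U)\ge0$ where $U_j<0$, and so $U_j\ge0$.

(ii) \emph{Vapor.} We have $F^k_v(\Pi U)\le0$ where $q_v>q_{vs}^*$. So $q_v$ is bounded by the maximum of $q_{vs}^*$ and its initial and boundary data.

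(iii) \emph{Cloud and rain water.} By (ii), $F^k_c(\Pi U)\le C(1+q_c)$. Comparison with $Ke^{Kt}$ for large $K$ bounds $q_c$. Then $F^k_r(\Pi U)\le C(1+q_r)$, and $q_r$ is bounded in the same way.

(iv) \emph{Temperature.} Now $F^k_T(\Pi U)\le C$. So $U_T$ lies below the solution of the linear problem with source $C$, which is bounded by Lemma \ref{lem.ex}.

None of these bounds depends on $k$ or $M$, nor on $\bd$ if \eqref{om} holds. We choose $M$ larger than all of them.
\end{proof}

\section{Global existence and well-posedness}\label{sec.uni}
\begin{prop}\label{prop.stab}
Let $U,\tilde U$ be bounded, not necessarily nonnegative, solutions with sources $F(\Pi U)+f$ and $F(\Pi\tilde U)+\tilde f$, where $f,\tilde f$ are bounded. Assume that the data in \eqref{bc} are the same, and put
\[\Delta=\|U_0-\tilde U_0\|_{L^1}+\|\qin-\tilde q_{\rm in}\|_{L^1}+\|f-\tilde f\|_{L^1(Q)},\]
omitting the middle term under \eqref{N}.

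(i) Under \eqref{om} and \eqref{F}, $\|U-\tilde U\|_*\le C\Delta$ with $C$ independent of $\bd$.

(ii) In general, $\|U-\tilde U\|_*\le C\Delta^\vartheta$ for $\Delta\le1$. Here $C$ and $\vartheta>0$ depend on the solutions only through their $L^\infty$ bounds.
\end{prop}
\begin{proof}
Let $W=U-\tilde U$ and $D=E(p,\Pi\tilde U)\big(e(\Pi U_r)-e(\Pi\tilde U_r)\big)$. By \eqref{struct}, the source in the equation for $W_j$ is $\sigma_jD+O(|W|)+f_j-\tilde f_j$. By monotonicity, $D\sgn W_r=|D|$.

(i) Here $\gamma\ge0$ in all four equations. Apply \eqref{kato} to $|W_j|$ with $\phi=1$, multiply the inequality for $j=r$ by $2\sigma$, and add. The rain equation contributes $-2\sigma\iint|D|$, and the others at most $\sigma\iint|D|$. Thus
\[\|W(t)\|_{L^1}\le C\Delta+C\int_0^t\big(1+\|\omega^+\|_{L^\infty}\big)\|W\|_{L^1}\,ds,\]
and Gronwall's inequality applies.

(ii) Now $\gamma$ may be negative on $\Gamma_0\cup\Gamma_1$, but only in equations with $\nu>0$. Let $|W_j|\le M_1$, $0<\eta\le M_1/2$ and $l=\log(1+M_1/\eta)\ge1$. Define $B$ by
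\[B(0)=B'(0)=0,\qquad B''(s)=\frac1{l(\eta+|s|)}.\]
On $[-M_1,M_1]$ we have $|B'|\le1$ and $0\le B,\,sB'-B\le|s|$. Add \eqref{chain} for $B(W_j)$ to \eqref{kato} for $|W_j|$, with $\phi=1$, and sum with the same weights as before. Since $sB'(s)\ge0$, the terms containing $D$ still have a nonpositive sum. The new boundary terms occur only for $\nu_j>0$, and they are bounded by
\[C\int_{\Gamma_0\cup\Gamma_1}|W_j|\le C\int_\M\big(|W_j|+|\pa_pW_j|\big)\le\int_\M B''(W_j)\nu_jw|\pa_pW_j|^2+Cl\int_\M(\eta+|W_j|).\]
The first term on the right is absorbed by the dissipation in \eqref{chain}. Put $Y(t)=\|W(t)\|_{L^1}+\Delta$. Gronwall's inequality, started at any time $t_0$, gives
\[Y(t)\le C\,(Y(t_0)+\eta)(1+M_1/\eta)^{C_1(t-t_0)},\]
with $C,C_1$ independent of $\eta$. Let $\eta\to\min(Y(t_0),M_1/2)$. Then $Y(t)\le CY(t_0)^{1/2}$ for $0\le t-t_0\le1/(2C_1)$. Finitely many such steps prove (ii).
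\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness and the dependence on the data follow from Proposition \ref{prop.stab}, with $M$ larger than both solutions.

For existence, note that $U^k$ solves the system with source $F(U^k)+f^k$, where $f^k=F^k(U^k)-F(U^k)\to0$ uniformly. By Proposition \ref{prop.stab}(ii), $U^k$ is a Cauchy sequence for $\|\cdot\|_*$. Its limit $U$ has values in $[0,M]^4$, and $F^k(U^k)\to F(U)$ in $L^2(Q)$. By Lemma \ref{lem.comp}(i), $U^k$ converges to the solution of the linear problems with sources $F_j(U)$. Hence $U$ solves \eqref{sys}. Continuity in time is part of Lemma \ref{lem.chain}.
\end{proof}

\section{Vanishing diffusion with prescribed rain flux}\label{sec.flux}
From now on $U_T=T$. Let $b_j,c_j,A_j,\tilde\bu_j$ be the coefficients of the $j$-th equation. We write this equation as
\[\cL_jU_j=G_j(t,x,U),\qquad\cL_j=\pa_t+\tilde\bu_j\cdot\nabla-\mathcal D_j,\qquad G_j=F_j+(c_j-b_j')U_j.\]
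An equation $\cL_jq=f$ is \eqref{lin} with $c=b_j'$. Under \eqref{reg}, \eqref{struct} gives, for bounded nonnegative states,
\begin{equation}\label{struct2}
G_j(t,x,U)-G_j(t,\tilde x,\tilde U)=\sigma_jE(\tilde p,\tilde U)\big(e(U_r)-e(\tilde U_r)\big)+O\big(|U-\tilde U|+|x-\tilde x|\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Let $\bd_n\to\bd$ and $U=U^{\bd}$. Let $V^n$ solve the linear problems with diffusivities $\bd_n$ and sources $F_j(U)$. By Lemma \ref{lem.cont}, $\|V^n-U\|_*\to0$. So $F(U)-F(\Pi V^n)\to0$ in $L^1(Q)$, and Proposition \ref{prop.stab}(i) gives $\|U^{\bd_n}-V^n\|_*\to0$.

(ii) By (i), it suffices to prove $\|U-\tilde U\|_*\le C\tau$, $\tau=\sqrt\e$, for any two solutions with diffusivities in $(0,\e]$, $\e\le1$. By \eqref{lip} we may mollify $\qin$ on the scale $\tau$. Then its first derivatives and $\e\Delta_h\qin$ are bounded independently of $\e$.

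The function $q=U_r-\qin$ solves \eqref{lin} with bounded $f$, with $\gamma\ge0$ and with $h=O(\e)$. Apply \eqref{kato} to $|q|$ with $\phi=\psi(y)=(1+y/\tau)^{-2}$. We have $\int\psi+\int|\omega\psi'|\le C\tau$, because $|\omega|\le Cy$. After an integration by parts, the diffusion term is $O(\e/\tau)$. Since $a\psi'<0$, we obtain
\begin{equation}\label{layer}
\int_Q|U_r-\qin|\,|\psi'|\le C\tau,
\end{equation}
and likewise for $\tilde U_r$.

Let $\rho=\rho(x-\tilde x)$, where $\rho(z)=\tau^{-3}(1+|z|^2/\tau^2)^{-3}$. Then
\[(|z|+\tau)|\nabla\rho|+\tau^2|\nabla^2\rho|\le C\rho,\qquad\int_{\mathbb R^3}|z|\rho\,dz\le C\tau.\]
The function $W_j=U_j(t,x)-\tilde U_j(t,\tilde x)$ solves a uniformly parabolic equation on $\M\times\M$. Test it with smooth approximations of $\rho\sgn W_j$ and move all derivatives onto $\rho$. This gives
\[\frac d{dt}\iint|W_j|\rho\le C\iint|W_j|\rho+\iint\rho\sgn W_j\,\big(G_j(t,x,U)-G_j(t,\tilde x,\tilde U)\big)+\mathcal B_j.\]
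Here we used $|\tilde\bu_j(x)-\tilde\bu_j(\tilde x)||\nabla\rho|\le C\rho$ and $\e=\tau^2$. The term $\mathcal B_j$ is the integral over $\pa\M\times\M$ of
\[\rho\,\big(\sgn W_j\,A_j\nabla U_j\cdot n-b_jn_p|W_j|\big)-|W_j|A_j\nabla\rho\cdot n,\]
plus the symmetric term on $\M\times\pa\M$.

The last summand is at most $C\tau\rho$. The bracket is at most $C\e$, except on $\Gamma_1$ for $j=r$. There $A_r\nabla U_r\cdot n=a(\qin-U_r)$, so the bracket is at most $a|\qin(t,x')-\tilde U_r(t,\tilde x)|$. Moreover $\int_{\Gamma_1}\rho\,dx'\le C|\psi'(\tilde y)|$. Hence \eqref{layer} and the Lipschitz continuity of $\qin$ bound the time integral of $\mathcal B_j^+$ by $C\tau$.

Now sum over $j$ with the weights of Proposition \ref{prop.stab} and use \eqref{struct2}. The evaporation terms again have a nonpositive sum. So $I(U,\tilde U)=\sum_j\iint|W_j|\rho$ is at most $C(I|_{t=0}+\tau)$. Since $U_0\in BV$, we have $I|_{t=0}\le C\tau$. The same bound holds for the pair $(\tilde U,\tilde U)$. Finally $\int_\M\rho\,d\tilde x\ge1/C$ for $x\in\M$, so
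\[\|U(t)-\tilde U(t)\|_{L^1}\le C\big(I(U,\tilde U)+I(\tilde U,\tilde U)\big)\le C\tau.\qedhere\]
\end{proof}

\section{Vanishing diffusion with the Neumann condition}\label{sec.neu}
In this section \eqref{reg} holds, $U=U^{\bd}$ is the solution under \eqref{N}, and $\e=|\bd|\le1$. Let $r^{\bd}$ be the trace of $q_r$ on $\Gamma_1$. By \eqref{dict}, $U$ also solves the problem with \eqref{F} and $\qin=r^{\bd}$. In view of \eqref{lip} and Theorem \ref{thm2}, our task is to compare $r^{\bd}$ with $q_r^\flat$.

The field $\bv^\flat$ is Lipschitz in $x'$ and tangent to $\pa\M'$. Its flow $X(t,\xi)$ is therefore a bi-Lipschitz map of $\M'$ onto itself. Along the flow, \eqref{lid} is an autonomous ordinary differential equation for $Z(t)=U^\flat(t,X(t,\xi))$. Peano's theorem and the proofs of Propositions \ref{prop.apr} and \ref{prop.stab}(i), without space variables, show that it has a unique nonnegative global solution. This solution depends on $Z(0)$ in a locally Lipschitz way.

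For such a solution $Z$ put $E(t)=E(p_1,Z(t))$. Since $\omega=0$ on $\Gamma_1$, \eqref{struct2} gives
\begin{equation}\label{dev}
\cL_j(U_j-Z_j)=\sigma_jE(t)\big(e(U_r)-e(Z_r)\big)+R_j,\qquad|R_j|\le C_0\big(|U-Z|+y\big).
\end{equation}
Here $|\cdot|$ is the maximum norm. For $n\ge0$ we write
\[D^\pm(t,n)=\pm E(t)\big(e(Z_r\pm n)-e(Z_r)\big)\ge0.\]

\subsection{The rate of convergence}
\begin{prop}\label{prop.rate}
If $U_0$ is Lipschitz near $\Gamma_1$, then $\|r^{\bd}-q_r^\flat\|_{L^1((0,\T)\times\M')}\le C\sqrt\e$.
\end{prop}
\begin{proof}
Fix $\xi\in\M'$, let $Z(0)=U_0^\flat(\xi)$, and put
\[\rho=e^{\Lambda t}\big(|x'-X(t,\xi)|^2+y^2+\e\big),\qquad K=\e^{-1/2}+\dist(\xi,\pa\M')^{-2}.\]
We shall prove $|U-Z|\le CK\rho$. All constants are independent of $\xi$ and $\bd$.

We have $A_j\nabla\rho\cdot\nabla\rho\le C_1\rho^2$, with $C_1$ independent of $\Lambda$. Since $\bu$ is Lipschitz and $b_j\pa_p\rho\ge0$, we can fix $\Lambda$ so that $\cL_j\rho\ge2C_1\rho$ for all $j$. Then $\cL_j\rho^2\ge0$. For $s>0$, the function $\Theta_s=((\rho-s)^+)^2/s$ satisfies
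\begin{equation}\label{Theta}
\cL_j\Theta_s\ge\frac{2C_1}s\,\rho(\rho-2s)\mathbf 1_{\{\rho>s\}}\ge-2C_1s,\qquad\rho\le2s+\Theta_s.
\end{equation}
Also $\pa_p\rho=0$ on $\Gamma_1$, $K\rho\ge\sqrt\rho$ everywhere, and $K\rho\ge c_0>0$ on $\Gamma_\ell\cup\Gamma_0$. Put
\[\Xi(t)=\Big\|\frac{U-Z}{K\rho}(t)\Big\|_{L^\infty(\M)},\qquad P(t)=C_2\Big(1+\int_0^t(1+\Xi)\Big).\]
For $C_2$ large enough,
\begin{equation}\label{P}
|R_j|\le P'K\rho,\qquad|U_0-Z(0)|\le P(0)K\rho(0),\qquad|U-Z|\le c_0P/2.
\end{equation}

(i) \emph{Evaporation on one scale.} We claim that for each $s\ge\e$ there is a bounded function $D_s(t)\ge0$ with
\begin{equation}\label{scale}
E(t)\,|e(U_r)-e(Z_r)|\le D_s(t)\ \text{ on }\{\rho\le s\},\qquad\int_0^tD_s\le CKsP(t).
\end{equation}
If $Ks>c_0/2$, a constant function will do. Otherwise let $n^\pm\ge0$ solve
\[\dot n^\pm=-D^\pm(t,n^\pm)+2Ks(P'+C_1P),\qquad n^\pm(0)=2KsP(0),\]
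and put $B^\pm=n^\pm+PK\Theta_s$. On the set where $\pm(U_r-Z_r)>B^\pm$, the monotonicity of $e$ and \eqref{dev}--\eqref{P} give
\[\pm\cL_r(U_r-Z_r)\le-D^\pm(t,n^\pm)+P'K(2s+\Theta_s)\le\cL_rB^\pm.\]
On $\Gamma_\ell\cup\Gamma_0$ we have $\rho\ge2s$, hence $\Theta_s\ge\rho/2$ and $B^\pm\ge c_0P/2$. So $B^\pm\ge|U_r-Z_r|$ there, and the same holds at $t=0$. Lemma \ref{lem.comp}(ii) yields $\pm(U_r-Z_r)\le B^\pm$.

On $\{\rho\le s\}$ this reads $-n^-\le U_r-Z_r\le n^+$. So the first part of \eqref{scale} holds with $D_s=D^+(t,n^+)+D^-(t,n^-)$. The second follows by integrating the equations for $n^\pm$.

(ii) \emph{Summation over the scales.} Let $s_k=2^k\e$, $k\ge1$, and $h_k=\rho^2/(\rho^2+s_k^2)$. As $h_k$ is a concave increasing function of $\rho^2$, we have $\cL_jh_k\ge0$. Also $h_k\ge1/5$ on $\{s_{k-1}\le\rho\le s_k\}$. Finitely many of these sets cover $Q$. Summing over the corresponding $k$, put
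\[B=PK\rho+5\sigma\sum_kh_k\int_0^tD_{s_k}.\]
By \eqref{dev}, \eqref{P} and \eqref{scale}, $\cL_jB\ge|\cL_j(U_j-Z_j)|$ for every $j$. Lemma \ref{lem.comp}(ii) now gives
\[|U-Z|\le B\le CKP\Big(\rho+\sum_k\frac{s_k\rho^2}{\rho^2+s_k^2}\Big)\le CKP\rho.\]
Thus $\Xi\le CP$, and Gronwall's inequality gives $\Xi\le C$.

(iii) \emph{Conclusion.} Take the trace on $\Gamma_1$ and let $\xi$ run through a countable dense set. Since $q_r^\flat$ is continuous, we find, for almost every $(t,x')$,
\[|r^{\bd}-q_r^\flat|(t,x')\le C\sqrt\e+C\min\big(1,\e\dist(x',\pa\M')^{-2}\big).\]
The integral of the right-hand side is $O(\sqrt\e)$.
\end{proof}

\subsection{Initial data with a trace}
Pointwise barriers are no longer available, and we use a maximal function at the lid. For $\lambda\ge1$ and $m\ge0$ on $(0,H)$, put
\[k(y)=1+\lambda y^2,\qquad N(m)=\sup_{0<s\le H}\ \int_0^sm\,dy\Big/\int_0^sk\,dy.\]
The layer cake formula gives $\int m\Phi\le N(m)\int k\Phi$ for nonincreasing $\Phi\ge0$. Fix $\Lambda_0$ with $|\omega|\le\Lambda_0y$.

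\begin{lemma}\label{lem.dual}
Let $b\in\{0,a\}$ and $0<\nu\le1/\lambda$. Let $\Phi$ solve, for $t<t_0\le\T$,
\[\pa_t\Phi+(b-\Lambda_0y)\pa_y\Phi+\nu\pa_y(w\pa_y\Phi)=0,\qquad(\nu w\pa_y\Phi+b\Phi)|_{y=0}=0,\qquad\pa_y\Phi|_{y=H}=0.\]
Assume that $\Phi(t_0)$ is smooth, nonnegative, nonincreasing and satisfies the boundary conditions. Then $\Phi(t)$ is nonnegative and nonincreasing, and $\int k\Phi(t)\le C\int k\Phi(t_0)$ with $C$ independent of $\lambda$ and $\nu$.
\end{lemma}
\begin{proof}
The solution is classical up to the boundary \cite[Ch.~IV]{LSU}. Testing with its negative part shows $\Phi\ge0$. Then $\pa_y\Phi$ solves a linear backward parabolic equation with nonpositive terminal and boundary values, so $\pa_y\Phi\le0$. Integrating by parts, the terms at $y=0$ cancel and
\[\frac d{dt}\int k\Phi=\int\Phi\,\pa_y\big(k(b-\Lambda_0y)-\nu wk'\big)+\Phi\,\big(\nu wk'-k(b-\Lambda_0y)\big)\Big|_{y=H}\ge-C\int k\Phi.\]
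Here we used $k'b\ge0$, $(yk)'\le3k$, $\nu\lambda\le1$ and $k(H)\Phi(t,H)\le\frac3H\int k\Phi$.
\end{proof}

\begin{prop}\label{prop.tr}
If \eqref{trace} holds, then $r^{\bd}\to q_r^\flat$ in $L^1((0,\T)\times\M')$ as $\bd\to0$.
\end{prop}
\begin{proof}
Fix $\eta\in(0,1)$. Partition $\M'$, up to a null set, into finitely many measurable sets on each of which $U_0^\flat$ is within $\eta$ of a constant state. Let $\mathcal A$ be one of these sets, and let $Z$ start from the corresponding state.

(i) \emph{A small rectangle around $Z$.} Let $n^+,n^-,n$ start at $\eta$ and solve
\[\dot n^\pm=-D^\pm+C_0S,\qquad\dot n=\sigma(D^++D^-)+C_0S+\eta,\]
where $D^\pm=D^\pm(t,n^\pm)$ and $S=n+n^++n^-$. These functions stay positive. The terms $D^\pm$ cancel in the derivative of $n+\sigma(n^++n^-)$, so $S\le C\eta$.

Let $z_r$ be the distance of $U_r-Z_r$ from $[-n^-,n^+]$. For $j\ne r$ let $z_j$ be the distance of $U_j-Z_j$ from $[-n,n]$. Put $z=\sum_jz_j$. Each $z_j$ is the sum of the positive parts of two functions $q$, of the form $\pm(U_r-Z_r)-n^\pm$ or $\pm(U_j-Z_j)-n$. These satisfy
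\begin{equation}\label{sub}
\cL_jq\le C_\eta(z+y)\quad\text{on }\{q>0\}.
\end{equation}
For $j=r$ this follows from \eqref{dev}, the bound $|U-Z|\le S+z$ and the monotonicity of $e$. For $j\ne r$ we use in addition
\[\sigma E|e(U_r)-e(Z_r)|\le\sigma(D^++D^-)+\sigma Ez_r^\beta\le\sigma(D^++D^-)+\eta+C_\eta z_r.\]

(ii) \emph{Localization.} Let $\delta>0$. Approximate $\mathbf 1_{\mathcal A}$ in $L^1$ by a function in $C_c^\infty(\M')$, transport it by $X$, and mollify in $x'$. This gives a Lipschitz function $0\le\zeta(t,x')\le1$, smooth and compactly supported in $x'$, with
\[\|\zeta(t)-\mathbf 1_{X(t,\mathcal A)}\|_{L^1(\M')}\le\delta,\qquad|\pa_t\zeta+\bv^\flat\cdot\nabla_h\zeta|\le\delta.\]
Put $m_j(t,y)=\int_{\M'}\zeta z_j\,dx'$. Below, $C'$ may depend on $\eta$ and $\delta$, but $C_\eta$ does not depend on $\delta$.

Let $\e\le1/\lambda$. Apply \eqref{kato} to the functions $q$ in \eqref{sub}, with $\phi=\zeta\Phi$ and $\Phi$ from Lemma \ref{lem.dual} for $(b_j,\nu_j)$. Move the remaining derivatives onto $\phi$. The terms on $\Gamma_1$ cancel by the boundary condition for $\Phi$, and those on $\Gamma_0$ are at most $C\e\Phi(t,H)$. Moreover $\omega\pa_y\Phi\le-\Lambda_0y\pa_y\Phi$ and $|\bv_h-\bv^\flat|\le Cy$. Hence
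\[\Big[\int m_j\Phi\,dy\Big]_0^{t_0}\le\int_0^{t_0}\!\!\int\Big(C_\eta\sum_im_i+C\delta+C'(y+\e)\Big)\Phi\,dy\,dt,\]
where we used $H\Phi(t,H)\le\int\Phi$. Let $\Phi(t_0)$ converge boundedly to $\mathbf 1_{(0,s)}$, and take the supremum over $s$. As $N(y)\le\lambda^{-1/2}$, Lemma \ref{lem.dual} and Gronwall's inequality give
\[\sum_jN(m_j(t))\le C_\eta\Big(\sum_jN(m_j(0))+\delta\Big)+C'(\lambda^{-1/2}+\e).\]

(iii) \emph{Conclusion.} The trace of $z(0)$ vanishes on $\mathcal A$. By \eqref{trace}, the averages of $m_j(0)$ over $(0,s)$ are at most $C\delta$ for $s\le s_0$, with some $s_0>0$. For $s>s_0$, the quotient defining $N$ is at most $C/(\lambda s_0^2)$. Choosing first $\lambda$ large and then $\e$ small, we get $N(m_r(t))\le C_\eta\delta$.

For almost every $t$, $m_r(t,\cdot)$ is continuous, so $m_r(t,0)\le N(m_r(t))$. On $X(t,\mathcal A)$ we have $|q_r^\flat-Z_r|\le C\eta$. Therefore
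\[\int_{X(t,\mathcal A)}|r^{\bd}-q_r^\flat|\,dx'\le C\eta|\mathcal A|+C_\eta\delta.\]
Sum over the partition, and let $\bd\to0$, $\delta\to0$ and $\eta\to0$ in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\hat U^{\bd}$ be the solution under \eqref{F} with $\qin=q_r^\flat$. By \eqref{lip},
\[\|U^{\bd}-U^0\|_*\le C\|r^{\bd}-q_r^\flat\|_{L^1}+\|\hat U^{\bd}-U^0\|_*.\]
Part (i) follows from Proposition \ref{prop.tr} and Theorem \ref{thm2}(i). In part (ii) $q_r^\flat$ is Lipschitz, and we use Proposition \ref{prop.rate} and Theorem \ref{thm2}(ii).
\end{proof}

\section{Optimality}\label{sec.opt}
In this section all coefficients $\alpha_{\ell j},\alpha_{0j}$ vanish.

\begin{prop}
(i) The exponent $1/2$ in Theorems \ref{thm2} and \ref{thm3} cannot be increased.

(ii) Under \eqref{N}, there are bounded initial data for which $U^{\bd}$ has no limit as $\bd\to0$.

(iii) Let $\mu_T=0<\nu_T$. There is a steady velocity satisfying \eqref{vel}, in $H^1(\M)$ and in every $L^m(\M)$ with $m<\infty$, such that the problem with $U_0=(1,0,0,0)$ and $\qin=0$ has no bounded solution on any time interval.
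\end{prop}
\begin{proof}
In (i) and (ii) we take $\bu=0$ and all diffusivities equal to $\e$, and we write $U^\e$ for the solution.

(i) Take no moisture and $T_0=\mathbf 1_{\{p>p_*\}}$ with $p_1<p_*<p_0$. Then $U^0=U_0$ and $\pa_tT=\e\pa_p(w\pa_pT)$. The functions $T(t,p_*+\sqrt\e z)$ converge weakly to the bounded solution of $\pa_t\hat T=w(p_*)\pa_z^2\hat T$ with Heaviside datum. By lower semicontinuity, $\liminf\e^{-1/2}\|T(t)-T_0\|_{L^1}>0$ for $t>0$.

(ii) Take $U_0=(0,0,0,r)$ with $r=r(y)\in\{0,1\}$. For $i=0,1$, let $U^0_i[r]$ be the solution without diffusion with $\qin=ie^{-a'(p_1)t}$. By Theorem \ref{thm3}, $U^\e[r]\to U_i^0[r]$ if $r=i$ near $y=0$.

Let $i_k=k\bmod2$, and suppose $r^k=i_k$ on $(0,y_k)$. Choose $\e_k<1/k$ with $\|U^{\e_k}[r^k]-U^0_{i_k}[r^k]\|_*<1/k$. By Theorem \ref{thm1} there is $y_{k+1}<y_k/2$ such that any change of $r^k$ on $(0,y_{k+1})$, with values in $\{0,1\}$, changes both solutions by less than $1/k$. Define $r^{k+1}$ by resetting $r^k$ to $i_{k+1}$ on that interval. The limit $r$ of the $r^k$ satisfies $\|U^{\e_k}[r]-U^0_{i_k}[r]\|_*<3/k$, while $U_0^0[r]\ne U_1^0[r]$.

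(iii) Let $\varpi(p)=(p-p_1)(p_0-p)$. For each $k\ge1$ choose a smooth $\varphi_k(p)\in[\frac12,1]$ with $|\varphi_k'|\le\kappa/(4p_0)$, and with $\varphi_k'=0$ and $\nu_Tw\varphi_k''>k$ at both endpoints. Then $\varphi_k'-\kappa\varphi_k/p\le-\kappa/(4p_0)$. So for $\lambda_k$ large enough,
\begin{equation}\label{subT}
k\varphi_k+\lambda_k\varpi\,(\varphi_k'-\kappa\varphi_k/p)\le\nu_T(w\varphi_k')'\quad\text{on }[p_1,p_0].
\end{equation}
Take disjoint discs in $\M'$ with centers $x_k'$. Points have zero capacity in the plane. Hence there are smooth radial functions $\chi_k$, supported in these discs, with zero mean, with $\|\chi_k\|_{H^1}\le2^{-k}$, and equal to $\lambda_k$ for $|x'-x_k'|\le\delta_k$, where $\delta_k>0$. Let $\psi_k$ be radial with $\Delta_h\psi_k=\chi_k$. Then $\nabla_h\psi_k$ is supported in the $k$-th disc, and
\[\bu=\sum_k\big(-\varpi'\nabla_h\psi_k,\ \varpi\chi_k\big)\]
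has the stated properties.

Suppose that a bounded solution exists. The total water $\int(q_v+q_c+q_r)$ cannot increase, so there is no moisture and $F_T=0$. Let $0\le\zeta\le1$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put
\[\underline T=e^{kt}\varphi_k(p)\,\zeta\big(e^{\lambda_kHt}|x'-x_k'|/\delta_k\big).\]
On its support, $\omega=\lambda_k\varpi$ and $|\bv_h|\le\lambda_kH|x'-x_k'|$. By \eqref{subT}, $\underline T$ is a subsolution of the temperature equation. Since $\{\underline T>T\}$ lies in this support, where $\omega$ is bounded, Lemma \ref{lem.comp}(ii) gives $T\ge\underline T$. Thus $\|T(t)\|_{L^\infty}\ge e^{kt}/2$ for all $k$, a contradiction.
\end{proof}

\section{Linear degenerate parabolic problems on cylindrical domains}\label{sec.lin}
We consider \eqref{lin} under \eqref{vel}. Let $\Sigma$ be the union of $\Gamma_\ell$, if $\mu>0$, and of $\Gamma_0\cup\Gamma_1$, if $\nu>0$. We assume the following.
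\begin{itemize}
\item $b(p)$ is smooth, $f\in L^1(0,\T;L^2)$, $c\in L^2(Q)$ and $c^+\in L^1(0,\T;L^\infty)$.
\item $\gamma$ and $h$ are bounded, and $\gamma\ge0$ on $\Gamma_\ell$. Both vanish outside $\Sigma$, except that $h$ may be nonzero on $\Gamma_1$ in the outflow case.
\item If $\nu=0$, then $b\equiv0$ or $b>0$.
\end{itemize}
With $\gamma_*=\gamma-bn_p$, an absolutely continuous function $K(t)$ solves \eqref{lin} with
\begin{equation}\label{const}
f=K'+(b'-c)K,\qquad h=\gamma_*K\ \text{ on }\Sigma\cup\Gamma_1.
\end{equation}
We use two known facts.
\begin{itemize}
\item The commutator lemma \cite[Lemma II.1]{DL}. Let $\mathbf z\in W^{1,1}_{\rm loc}$ and $q\in L^\infty$, and denote mollification by a superscript $\delta$. Then $\dv(\mathbf zq)^\delta-\dv(\mathbf zq^\delta)\to0$ in $L^1_{\rm loc}$, and its local $L^1$ norm is at most $C\|q\|_{L^\infty}\|\nabla\mathbf z\|_{L^1_{\rm loc}}$.
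\item The classical chain rule. If $q\in L^\infty\cap L^2_tH^1$ and $\pa_tq\in L^2_t(H^1)'+L^1_tL^2$, then for $B\in C^2$ and Lipschitz $\phi$ we have $\int\langle\pa_tq,B'(q)\phi\rangle\,dt=[\int B(q)\phi]-\iint B(q)\pa_t\phi$.
\end{itemize}

\begin{lemma}\label{lem.chain}
Let $q$ be a solution and $\phi\ge0$ be Lipschitz. Let $B\in C^2$ be convex with $B(0)=B'(0)=0$, and put $B^*(s)=sB'(s)-B(s)$. Then, on any time interval,
\begin{align}
\Big[\int_\M B(q)\phi\Big]&+\iint B''(q)A\nabla q\cdot\nabla q\,\phi\le\iint\Big(B(q)(\pa_t\phi+\tilde\bu\cdot\nabla\phi)-A\nabla B(q)\cdot\nabla\phi\Big)\nonumber\\
&+\iint\big(B'(q)(cq+f)-b'B^*(q)\big)\phi+\int\!\!\int_\Sigma\big(B'(q)(h-\gamma q)+bn_pB^*(q)\big)\phi\nonumber\\
&+\int\!\!\int_{\Gamma_1\setminus\Sigma}\phi\sup_{|s|\le\|q\|_{L^\infty}}\big(B'(s)h\big).\label{chain}
\end{align}
Equality holds outside the outflow case, and in that case if $\phi$ vanishes near $\Gamma_0\cup\Gamma_1$. Moreover $q\in C([0,\T];L^2)$ and
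\begin{equation}\label{kato}
\Big[\int_\M q^+\phi\Big]\le\iint\Big(q^+(\pa_t\phi+\tilde\bu\cdot\nabla\phi+c\phi)-A\nabla q^+\cdot\nabla\phi+\mathbf 1_{\{q>0\}}f\phi\Big)+\int\!\!\int_{\pa\M}(h^+-\gamma q^+)\phi.
\end{equation}
The same holds with $|q|$, $f\sgn q$, $|h|$ in place of $q^+$, $\mathbf 1_{\{q>0\}}f$, $h^+$.
\end{lemma}
\begin{proof}
Write $x=(x_1,x_2)$, where $x_1$ collects the directions with diffusion and $x_2$ the others. Split $\tilde\bu$, $\nabla$ and $\dv$ accordingly. The domain is a product with respect to this splitting, and $A$ does not depend on $x_2$. In the outflow case assume first that $\phi$ vanishes near $\Gamma_0$.

Extend $q,f,\gamma q,h$ by zero in $x_2$, and extend $\tilde\bu_2$ in $L^1_tW^{1,1}$. The test functions in Definition \ref{def} need not vanish on the boundary. So the equation persists across the non-diffusive boundary, with the additional source $h\delta_{\Gamma_1}$ in the outflow case. Mollify in $x_2$ only. Since $q\tilde\bu\in L^2$, the classical chain rule applies to $q^\delta$. We test with $B'(q^\delta)\phi$ and let $\delta\to0$.

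By the commutator lemma, with $(t,x_1)$ as parameters, the transport in $x_2$ contributes in the limit
\[\iint B(q)\tilde\bu_2\cdot\nabla_2\phi-B^*(q)\phi\dv_2\tilde\bu_2.\]
Nothing remains outside $\M$, because $B(0)=B^*(0)=0$. The functions $(q\tilde\bu_1)^\delta$ and $\nabla_1q^\delta$, and the traces on $\Sigma$, converge strongly in $L^2$. Hence the diffusion terms and the terms on $\Sigma$ converge, and the transport in $x_1$ contributes
\[\iint q\tilde\bu_1\cdot\nabla_1(B'(q)\phi)=\iint\big(B(q)\tilde\bu_1\cdot\nabla_1\phi-B^*(q)\phi\dv_1\tilde\bu_1\big)+\int\!\!\int_\Sigma bn_pB^*(q)\phi.\]
The two divergences add up to $b'$. The source $h\delta_{\Gamma_1}$ contributes at most the last term of \eqref{chain}. This proves \eqref{chain} for such $\phi$, together with the cases of equality.

For general $\phi$ in the outflow case, use $\phi\chi_\delta$, where $\chi_\delta(p)$ decreases from $1$ to $0$ within $(p_0-2\delta,p_0-\delta)$ and $|\chi_\delta'|\le C/\delta$. We have $b\chi_\delta'\le0$. Since $\omega$ vanishes on $\Gamma_0$,
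\begin{equation}\label{cut}
\int_Q|\omega\chi_\delta'|\le C\int_{Q\cap\{p>p_0-2\delta\}}|\pa_p\omega|\to0.
\end{equation}
So \eqref{chain} follows.

The equality for $B=s^2$ and compactly supported $\phi$, together with weak continuity and boundedness, gives $q\in C([0,\T];L^2)$. Finally let $B(s)\to s^+$, with $B'\to\mathbf 1_{\{s>0\}}$ boundedly and $B^*\to0$ uniformly. This gives \eqref{kato}. Adding the inequality for $-q$ gives the version for $|q|$.
\end{proof}

\begin{lemma}\label{lem.comp}
Let $q$ be a solution.

(i) If $h=0$, then $\|q(t)\|^2\le C\big(\|q(0)\|^2+\int_0^t\|f\|^2\big)$. In particular, solutions are unique.

(ii) If $q(0)\le0$, $h\le0$ and $f\le Cq$ on $\{q>0\}$, then $q\le0$. If $\mu,\nu>0$, the condition $h\le0$ may be replaced on $\Gamma_\ell\cup\Gamma_0$ by $q\le0$.
\end{lemma}
\begin{proof}
Use \eqref{chain} with $\phi=1$ and $B=s^2$ or, by approximation, $B=(s^+)^2$. The terms containing $h$ and the term on $\Gamma_\ell$ are nonpositive. The remaining boundary terms occur only if $\nu>0$, and are at most $C\int_{\Gamma_0\cup\Gamma_1}B(q)$. They are absorbed by the trace inequality in $p$. Gronwall's inequality concludes the proof.
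\end{proof}

\begin{lemma}\label{lem.ex}
Let $q_0$ and $f$ be bounded, and let $|h|\le K_0\gamma$ on $\Gamma_\ell$, with $K_0>0$. Assume one of the following:

(a) $|h|\le K_0\gamma_*$ on $\Sigma\cup\Gamma_1$;

(b) $\mu,\nu>0$ and $c$ is bounded.

\noindent Then there is a solution with $q(0)=q_0$. In case (a) it is bounded independently of $\mu$ and $\nu$.
\end{lemma}
\begin{proof}
Approximate $\bu$ in $L^2(Q)$ by smooth, compactly supported, divergence free fields \cite[Ch.~I]{Te}, and truncate $c$ at $\pm n$. Replace a vanishing $\mu$ or $\nu$ by $1/n$, and put $\gamma=b$ on $\Gamma_0$ if $\nu=0$. The resulting uniformly parabolic problem has a variational solution $q^n$, to which the comparison argument of Lemma \ref{lem.comp} applies. In case (a), \eqref{const} gives $|q^n|\le K(t)$, where
\[K(0)=\max(K_0,\|q_0\|_{L^\infty}),\qquad K'=\big(\|b'\|_{L^\infty}+\|c^+(t)\|_{L^\infty}\big)K+\|f\|_{L^\infty}.\]

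In case (b) we may assume by linearity that $|q_0|\le1$. Each $q^n$ is bounded, by comparison with $Ke^{Kt}\psi(p)$, where $\psi\ge1$ has large outer derivatives at $p_0,p_1$ and $K=K(n)$ is large. To get a uniform bound, take $B=|s|^m$, $m\ge2$, in \eqref{chain}, and put $z=|q^n|^{m/2}$. Then
\[\frac d{dt}\|z\|^2+\frac1C\|\nabla z\|^2\le Cm\big(1+\|z\|^2+\|z\|_{L^2(\pa\M)}^2\big).\]
For $0<\delta\le1$ we have the trace and Nash inequalities
\[\|z\|_{L^2(\pa\M)}^2\le\delta\|\nabla z\|^2+C\delta^{-1}\|z\|^2,\qquad\|z\|^2\le\delta\|\nabla z\|^2+C\delta^{-3/2}\|z\|_{L^1}^2.\]
They give $\frac d{dt}\|z\|^2+\|z\|^2\le Cm^5(1+\|z\|_{L^1}^2)$. So $Y_m=1+\sup_t\int|q^n|^m$ satisfies $Y_m\le Cm^5Y_{m/2}^2$, and $Y_2\le C$ by the energy estimate. Iterating over $m=2^k$ bounds $\|q^n\|_{L^\infty}$ independently of $n$.

In both cases, \eqref{chain} with $B=s^2$ bounds $(A^n)^{1/2}\nabla q^n$ in $L^2(Q)$. The added diffusion therefore disappears in the weak limit. The derivatives in the diffusive directions and the traces on $\Sigma$ converge weakly along a subsequence. The limit is a solution.
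\end{proof}

\begin{lemma}\label{lem.cont}
Assume \eqref{om}. Consider any of the four linear problems given by \eqref{dict} and \eqref{F}, with fixed bounded $q_0$ and $f$. Its solution depends continuously on $(\mu,\nu)\in[0,\infty)^2$ in $C([0,\T];L^2)$.
\end{lemma}
\begin{proof}
Let $(\mu_n,\nu_n)\to(\mu,\nu)$, with solutions $q^n$ and $q$. By a diagonal argument it suffices to treat $\mu_n,\nu_n>0$. As in the preceding proof, and by uniqueness, $q^n(t)\rightharpoonup q(t)$ uniformly in $t$. The derivatives in the diffusive directions of the limit problem, and the traces on its $\Sigma$, also converge weakly. Along a subsequence, $(q^n)^2\overset*\rightharpoonup\overline{q^2}\ge q^2$.

Let $\chi=\chi_\delta$ if the limit problem is in the outflow case, and $\chi=1$ otherwise. Use \eqref{chain} for $q^n$ with $B=s^2$ and $\phi=\chi$, up to times $t_n\to t$. The boundary integrand is $\big(2h_nq^n-(2\gamma_n-bn_p)(q^n)^2\big)\chi$, where $2\gamma_n-bn_p\ge0$. Outside $\Sigma$ it tends to zero, except on $\Gamma_1$ in the outflow case, where it is at most $a\qin^2$. Weak lower semicontinuity gives
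\begin{align}
\limsup_n\int q^n(t_n)^2\chi\le{}&\int q_0^2\chi+\int_0^t\!\!\int\Big(\overline{q^2}\big((\omega+b)\chi'+(2c-b')\chi\big)+2fq\chi-2\chi A\nabla q\cdot\nabla q\Big)\nonumber\\
&+\int_0^t\!\!\int_\Sigma\big(2hq-(2\gamma-bn_p)q^2\big)\chi+\int_0^t\!\!\int_{\Gamma_1\setminus\Sigma}b\,\qin^2.\label{up}
\end{align}

We claim that $\int q(t)^2\chi$ is at least the right-hand side of \eqref{up}, with $q^2$ in place of $\overline{q^2}$. Outside the outflow case this is the equality in \eqref{chain}. In the outflow case use that equality with $\phi=\chi\min(1,y/s)$, which is allowed by approximation. It produces the term $s^{-1}\iint_{\{y<s\}}(a+\omega)q^2$. The part containing $\omega$ tends to zero as $s\to0$, as in \eqref{cut}. Definition \ref{def}, with test functions $\psi(t,x')(1-y/s)^+$, shows that $s^{-1}\int_0^sq\,dy\rightharpoonup\qin$. By Jensen's inequality, the lower limit of the term is at least $\int_0^t\!\int_{\Gamma_1}a\qin^2$. This proves the claim.

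Subtract the two inequalities, drop the term with $b\chi'\le0$, and let $\delta\to0$ using \eqref{cut}. We obtain
\[\limsup_n\|q^n(t_n)-q(t)\|^2\le\int_0^t\big(C+2\|c^+\|_{L^\infty}\big)\int_\M\big(\overline{q^2}-q^2\big).\]
For $t_n=t$, the left-hand side dominates $\int_\M(\overline{q^2}-q^2)(t)$ for almost every $t$, by Fatou's lemma. Gronwall's inequality gives $\overline{q^2}=q^2$. Hence $q^n(t_n)\to q(t)$ in $L^2$ whenever $t_n\to t$, which proves the lemma.
\end{proof}

\end{document}
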